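# Exact screening and anomalous power laws for dimers on Ammann-Beenker tilings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dimers on Ammann-Beenker (AB) tilings are believed to be critical, on the evidence of Monte Carlo simulations. We give a rigorous account of their thermodynamic limit. A mirror symmetry makes the Kasteleyn matrices of an infinite family of annuli singular, and each such annulus makes the dimers inside it exactly independent of those outside. It follows that almost every AB tiling, though not every one, has a unique Gibbs measure. Its local probabilities are rational numbers obtained from finite patches. This state is nevertheless critical. The mean absolute dimer correlation lies between two power laws, and the height variance grows at least logarithmically. At every scale $r$, some correlations are at least of order $r^{-\kappa}$, where $\kappa=\ln(2+\sqrt3)/\ln(1+\sqrt2)\approx1.494$. This excludes the inverse-square law of periodic bipartite lattices.

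## I. Introduction

Dimers on periodic planar bipartite graphs are well understood. Their partition functions are determinants [1,2], and their ergodic Gibbs measures form a two-parameter family labelled by the tilt of a height field. In each of these measures, connected dimer correlations fall off as $r^{-2}$ or faster [3]. These results rest on Fourier analysis, which is unavailable in a quasicrystal.

Quasiperiodic dimer models have instead been approached through their inflation symmetry. Penrose tilings have a finite density of unmatched vertices [4]. For AB tilings, Lloyd, Biswas, Simon, Parameswaran and Flicker [5] proved that this density vanishes. They also found *pseudomembranes*, cuts of all sizes that carry exactly one dimer, and observed numerically that dimer correlations resemble power laws. Singh, Lloyd and Flicker [6] later constructed Hamiltonian cycles, and hence perfect matchings, on arbitrarily large AB subgraphs. Biswas and Parameswaran [7] found a fixed point with discrete scale invariance by Monte Carlo renormalization. Gökmen *et al.* [8] identified its effective variables by machine learning.

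The statistical conclusions of these works are numerical. To our knowledge, it has not been shown that the model has a thermodynamic limit independent of boundary conditions, or that its correlations obey any power-law bound.

We start from an observation in Ref. [5]: dimers on the eight edges at an 8-vertex are uncorrelated with everything beyond the surrounding ring of 16 vertices. There this was regarded as only approximately true of larger rings. We show that it holds exactly at every second scale.

### A. Results

Let $\delta=1+\sqrt2$. In Sec. III we define eightfold-symmetric *blocks* $A_n$ with radius of order $\delta^n$. Each consists of a *core* $B_n$ and a *ring* $H_n$. They correspond to the $8_n$-unit, the $8_{n-1}$-unit and the region $\mathcal H_n$ of Ref. [5].

**Theorem 1 (screening).** *Let $n$ be even. In any Gibbs measure on any AB tiling, the dimers meeting a core $B_n$ are independent of all dimers not inside its block $A_n$. Their law depends only on $n$, is invariant under rotation by $\pi/4$, and has rational probabilities.*

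**Theorem 2 (thermodynamic limit).** *Almost every AB tiling, and also the eightfold-symmetric one, has exactly one Gibbs measure. In this measure every finite set of edges is independent of all sufficiently distant edges. For fixed $P$, the height difference between points $P$ and $Q$ satisfies*

$$\liminf_{|Q|\to\infty}\frac{\operatorname{Var}h(P,Q)}{\ln|Q|}>0 .$$

*There is also an AB tiling with more than one Gibbs measure.*

Write $n(e)$ for the occupation of an edge, and $C(e,e')$ for the covariance of $n(e)$ and $n(e')$. Distances between edges are measured between midpoints. Define

$$\kappa=\frac{\ln(2+\sqrt3)}{\ln\delta}\approx1.494,\qquad \eta=4-\frac{\ln(21+4\sqrt7)}{\ln\delta}\approx0.083 .$$

**Theorem 3 (power laws).** *There are absolute constants $c_1,c_2>0$ with the following property. Take any Gibbs measure on any AB tiling, and any disc of radius $r\ge2000$. Let $\mathcal P$ be the set of pairs of edges in the disc that are at least $r/1000$ apart. Then:*

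*(a) at most $c_2r^{4-\eta}$ pairs in $\mathcal P$ have $C\neq0$;*

*(b)* $\displaystyle c_1r^{-2}\le r^{-4}\sum_{\mathcal P}|C(e,e')|\le c_2r^{-\eta}$;

*(c) some pair in $\mathcal P$ has $|C(e,e')|\ge c_1r^{-\kappa}$.*

The set $\mathcal P$ has of order $r^4$ members. Thus almost all distant pairs are exactly uncorrelated, while some are more strongly correlated than the periodic theory allows.

Section II fixes notation, and Sec. III constructs the blocks. Section IV proves screening and uniqueness. Dimer correlations are treated in Sec. V and heights in Sec. VI. We conclude in Sec. VII. The Appendix gives the example of non-uniqueness.

## II. Background

### A. Matchings, tight sets and Kasteleyn signs

The graph of a tiling is bipartite. We call its two classes, or *charges*, $\mathcal U$ and $\mathcal V$. A *perfect matching* covers every vertex, without exception, by one dimer.

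An edge *meets* a vertex set $S$ if at least one endpoint is in $S$, and is *inside* $S$ if both are. Let $\mathcal F_S$ denote the occupations of all edges not inside $S$. A *Gibbs measure* is a measure on perfect matchings that, for each finite $S$, is uniform on the allowed configurations given $\mathcal F_S$.

A finite set $S$ is *tight*, of type $\mathcal U$, if it has one more $\mathcal U$-vertex than $\mathcal V$-vertices and every edge leaving it does so from a $\mathcal U$-vertex. Type $\mathcal V$ is defined likewise. In any perfect matching exactly one dimer leaves a tight set. We call it the *exit dimer*, and its endpoint in $S$ the *exit vertex*. The edges leaving $S$ form a tight cut in the sense of matching theory [9].

Let $\zeta_k=e^{ik\pi/4}$. Measured from a chosen vertex, every vertex is uniquely $x=\sum_{j=0}^3x_j\zeta_j$ with integer $x_j$. We give the edges the staggered signs familiar from lattice fermions,

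$$K(x,x\pm\zeta_j)=(-1)^{x_0+\dots+x_{j-1}},\qquad j=0,1,2,3. \tag{1}$$

Their product around each tile is $-1$. For a finite neutral set $S$, let $K_S$ be the matrix of these signs between its $\mathcal U$- and $\mathcal V$-vertices. We use Kasteleyn's argument [1] in the following form.

**Lemma 1.** *If the complement of $S$ has a perfect matching, then $S$ has $|\det K_S|$ perfect matchings.*

*Proof.* A cycle of length $2l$ enclosing $k$ vertices encloses $k+l-1$ tiles. Shifting dimers around it therefore multiplies a term of the determinant by $(-1)^k$. Complete two matchings of $S$ by the same matching of the complement. The interior of any cycle on which they differ is then matched within itself, so $k$ is even. ∎

### B. Ammann-Beenker tilings

The tiles are a unit square and a unit rhombus of angle $\pi/4$, with arrows on their edges [10]. On a rhombus the arrows run from the acute to the obtuse corners. On a square they run from a *source*, through two *side corners*, to a *sink*.

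We need the standard inflation $\sigma$ in coordinates. Note that $\delta\zeta_k=\zeta_{k-1}+\zeta_k+\zeta_{k+1}$. Tiles are listed starting from an acute corner or a source.

1. A vertex $u$ gives the vertex $\delta u$, which we call *old*. All other vertices are *new*.
2. An edge $u\to v=u+\zeta_k$ gives $x_{uv}=\delta u+\zeta_k$, and a square with source $\delta v$ and sink $x_{uv}$. We call this the *square on $uv$*.
3. Take a rhombus with acute corners $u,u'$ and obtuse corners $v=u+\zeta_k$, $v'=u+\zeta_{k+1}$. It gives $t=\delta u+\zeta_k+\zeta_{k+1}$ and the rhombus $(\delta u,x_{uv},t,x_{uv'})$. It likewise gives a vertex $t'$ and a rhombus at $u'$. Between them lies the rhombus $(\delta v,t,\delta v',t')$.
4. Take a square with source $p$, side corners $q_\pm=p+\zeta_{k\pm1}$ and sink $w$. It gives $m=\delta p+\zeta_k$, $t_\pm=m+\zeta_{k\pm1}$ and $c=m+\zeta_{k-1}+\zeta_{k+1}$. Its tiles are the square $(c,t_+,m,t_-)$ and the rhombi $(\delta p,x_{pq_\pm},t_\pm,m)$ and $(\delta q_\pm,t_\pm,c,x_{q_\pm w})$.

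Every AB tiling $\mathcal T=\mathcal T_0$ has a unique sequence of deflations $\mathcal T_{-n}$, with $\sigma\mathcal T_{-n-1}=\mathcal T_{-n}$ [10]. Since an edge becomes a path of three edges, we may give $\delta u$ the charge of $u$.

The following facts can be read from the rule.

- The vertices $x_{uv}$ and $m$ have degree 3. Each is the sink of one square and an obtuse corner of two rhombi. No other vertex is a sink.
- The vertices $t$ and $t_\pm$ have degree 4. Each is an acute corner of exactly one rhombus and the source of no square.
- The vertices $c$ have degree 5. Each is an acute corner of two rhombi and the source of one square.
- All arrows at an old vertex point outwards.

We call the first three classes types 3, 4 and 5.

Join each sink to the two side corners of its square. Every new vertex lies on exactly two of these edges. The new vertices therefore split into *chains*, which are even cycles or doubly infinite paths. Along a chain, type 3 alternates with types 4 and 5.

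We assign each vertex of $\sigma\mathcal T$ a *parent* in $\mathcal T$:

$$\pi(\delta u)=\pi(x_{uv})=\pi(t)=u,\qquad \pi(m)=\pi(t_\pm)=p,\qquad \pi(c)=w .$$

With types ordered as $(3,4,5,\text{old})$, the columns of

$$M=\begin{pmatrix}0&2&5&8\\0&1&4&8\\1&0&0&0\\1&1&1&1\end{pmatrix} \tag{2}$$

count the children of each type of parent.

If $u$ is old, then $\delta u$ is an *8-vertex*, and the other children of $u$ form a chain of length 16 around it, its *star*. If $u$ is new, its new children form a path. The paths of consecutive chain vertices are joined by the edges from $c$ to $x_{q_\pm w}$. Hence the new children of a chain form a single chain.

Finally, $|x-\delta\pi(x)|\le2\cos(\pi/8)$. Summing a geometric series gives

$$|x-\delta^n\pi^n(x)|<1.31\,\delta^n. \tag{3}$$

## III. Blocks and perfect matchings

This section recovers the structures of Refs. [5,6] in the form we need.

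### A. Blocks, cores and rings

Call a vertex set *closed* if it is a union of old vertices and whole chains.

**Lemma 2.** *If $S$ is closed and tight, then $\pi^{-1}S$ is closed and tight, of the same type.*

*Proof.* The set $\pi^{-1}S$ consists of $\delta S$ and finitely many even cycles. It is therefore closed and has the same charge as $S$.

No chain edge leaves it, and the edges $(\delta u,x_{uv})$, $(\delta p,m)$ and $(\delta w,c)$ join siblings. Two kinds of edge remain.

- An edge from $\delta v$ to a type-4 corner of the square on $uv$. That corner is a child of $u$ and has the charge of $u$.
- An edge from $c$ to $t_\pm$. Here $t_\pm$ is a child of $p$ with the charge of $p$. The vertex $c$ has the charge of $q_\pm$. It lies in $\pi^{-1}S$ exactly when $q_\pm\in S$, since $q_\pm$ and $w$ share a chain.

In both cases an edge leaving $\pi^{-1}S$ corresponds to an edge leaving $S$ from a vertex of the same charge. ∎

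For an 8-vertex $z$ of $\mathcal T_{-n}$, define the following subsets of $\mathcal T$:

$$B_n=\pi^{-n}(z),\qquad H_n=\pi^{-n}(\text{star of }z),\qquad A_n=B_n\cup H_n .$$

Their *centre* is $\delta^nz$. Both $\{z\}$ and its union with its star are closed and tight. By Lemma 2, $B_n$ and $A_n$ are tight and of the same type.

Since $\delta z$ is again an 8-vertex, there are concentric blocks at all lower levels. They satisfy $B_n=A_{n-1}$, so $A_n$ consists of its centre and the rings $H_0,\dots,H_n$.

The 24 tiles touching $z$ or its star fill a regular octagon of inradius $\delta$, and their arrows have the full symmetry $D_8$ of the octagon. The tiles at a vertex determine its children and the tiles at those children. Hence $A_n$, $B_n$ and $H_n$ are $D_8$-symmetric graphs that depend only on $n$. By Eq. (3):

$$\begin{gathered}A_n\text{ contains every vertex within }1.1\,\delta^n\text{ of its centre};\\ A_n\text{ lies within }3.2\,\delta^n\text{ of it, and }B_n\text{ within }1.31\,\delta^n.\end{gathered}\tag{4}$$

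### B. Lifting matchings

Any matching of $\mathcal T$ lifts to $\sigma\mathcal T$. Orient each chain of $\sigma\mathcal T$ arbitrarily, and match every type-3 vertex to its successor. Then, for each dimer $u\to v$ of $\mathcal T$, replace the dimer $(x_{uv},y)$ by the two dimers $(\delta u,x_{uv})$ and $(y,\delta v)$. The unmatched vertices of the lift are exactly the $\delta u$ with $u$ unmatched.

Start on $\mathcal T_{-n}$ with one dimer covering a vertex nearest the origin, and lift $n$ times. The unmatched vertices recede to infinity as $n\to\infty$. By compactness every AB tiling has a perfect matching, as also follows from Ref. [6].

Now take uniform measures on the matchings that agree with a given one outside growing finite sets. Any subsequential limit is a Gibbs measure.

## IV. Exact screening

### A. Singular annuli

**Lemma 3.** *Let $B\subset A$ be tight sets of the same type, and let $H=A\setminus B$. Suppose $\det K_H=0$. Then in any Gibbs measure the dimers meeting $B$ are independent of $\mathcal F_A$. Their law is the same in every tiling containing $A$ as a tight set.*

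*Proof.* Take the type to be $\mathcal U$.

1. The exit dimers of $A$ and $B$ never coincide. If they did, both $H$ and its complement would be perfectly matched, and Lemma 1 would give $\det K_H\ne0$. So the exit vertex $b$ of $A$ lies in $H$, and the exit dimer of $B$ ends at a $\mathcal V$-vertex of $H$.

2. Fix $\mathcal F_A$, and hence $b$. Let $\omega$ be a configuration of dimers meeting $B$ that covers $B$ and whose exit dimer ends at $v(\omega)\in H$. Together these match the complement of $H\setminus\{b,v(\omega)\}$. By Lemma 1, the number of completions is the absolute value of the $(b,v(\omega))$ cofactor of $K_H$.

3. The adjugate of a singular matrix has rank at most one. The number of completions therefore has the form $\beta(b)\,\alpha(v(\omega))$, where $\alpha$ is the absolute value of an integer null vector of $K_H$. Hence

$$\Pr(\omega\mid\mathcal F_A)=\frac{\alpha(v(\omega))}{\sum_{\omega'}\alpha(v(\omega'))}. \tag{5}$$

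The right-hand side does not depend on $b$ or on anything outside $A$. ∎

### B. Proof of Theorem 1

1. Put the origin of Eq. (1) at the centre of the block. Let $\rho$ be the reflection in the line at angle $\pi/8$. It preserves charges and acts as
$$\rho(x_0,x_1,x_2,x_3)=(x_1,x_0,-x_3,-x_2).$$
Set $\varepsilon(x)=(-1)^{x_0x_1+x_2x_3}$. Then
$$K(\rho x,\rho y)\,K(x,y)=\varepsilon(x)\varepsilon(y)$$
on every edge. Indeed, for directions $j=0,1,2,3$, both sides equal $(-1)^{x_1}$, $(-1)^{x_0}$, $(-1)^{x_3}$ and $(-1)^{x_2}$ respectively.

2. Taking determinants, any neutral $\rho$-symmetric graph $H$ satisfies
$$\det K_H=\operatorname{sgn}(\rho|_H)\prod_{x\in H}\varepsilon(x)\;\det K_H , \tag{6}$$
where $\operatorname{sgn}$ is the sign of a permutation. For $H=H_n$ the product equals $1$, because $x$ and $-x$ contribute equally.

3. We claim that
$$\operatorname{sgn}(\rho|_{H_n})=(-1)^{n+1}. \tag{7}$$
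On the star $H_0$, $\rho$ fixes two type-4 vertices and swaps seven pairs, so the claim holds for $n=0$. The ring $H_{n+1}$ consists of $\delta H_n$ and a set of chains, one for each chain or old vertex of $H_n$. It suffices to show that $\rho$ is odd on the union of these chains.

4. The inversion $x\mapsto-x$ fixes no vertex of a ring. By induction, each ring has exactly one inversion-symmetric chain. This chain is $D_8$-symmetric, so its length $L$ is a multiple of 8. It contains a type-4 vertex fixed by $\rho$, since such a vertex has a unique type-4 child. Thus $\rho$ reflects this cycle through two vertices and swaps $(L-2)/2$ pairs, an odd number.

5. Let $\Gamma$ be any other chain of the ring. If $\rho\Gamma\ne\Gamma$, then $\rho$ swaps two cycles of even length, which is an even permutation. If $\rho\Gamma=\Gamma$, then the distinct chains $\Gamma$ and $-\Gamma$ contribute equal signs. This proves Eq. (7).

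6. For even $n$, Eqs. (6) and (7) give $\det K_{H_n}=0$. Lemma 3 gives independence, and Eq. (5) gives a rational law depending only on $n$. Rotating the whole tiling by $\pi/4$ about the centre gives a tiling with the same block, so this law is rotation invariant. ∎

The simulations of Ref. [5] show small residual correlations across $H_2$. There is no conflict, because those samples contain a mobile monomer, and the one-dimer constraint fails whenever it enters the block.

The same computation screens individual vertices on the mirror line.

**Lemma 4.** *Let $k\ge1$, and let $u$ be a vertex of a block $A_{k-1}$ fixed by $\rho$. Measure $u$ from the centre. If $\varepsilon(u)\ne(-1)^{k(k+1)/2}$, then the dimer at $u$ is independent of $\mathcal F_{A_{k-1}}$.*

*Proof.* Fixed vertices have the charge of the centre, so $\{u\}$ and $A_{k-1}$ are tight of the same type. Take $H=A_{k-1}\setminus\{u\}$. By Eq. (7), $\operatorname{sgn}(\rho|_H)=(-1)^{1+\dots+k}$, and the product in Eq. (6) equals $\varepsilon(u)$. Hence $\det K_H=0$, and Lemma 3 applies. ∎

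### C. Uniqueness of the Gibbs measure

Call an even level $n$ *good* if $\mathcal T_{-n}$ has an 8-vertex within $1/100$ of the origin. Call $\mathcal T$ *generic* if its good levels have positive lower density. The eightfold-symmetric tiling centred at the origin is generic, since all its even levels are good.

"Almost every" refers to the unique translation-invariant probability measure on AB tilings. Under the torus parametrization [10,11], this is Haar measure on a 4-torus, and $\sigma$ acts as a toral automorphism with eigenvalues $1\pm\sqrt2$. No eigenvalue is a root of unity, so $\sigma^{-2}$ is ergodic. By Birkhoff's theorem, almost every tiling is generic.

By Eq. (4), the core at a good level $n\ge2$ contains all vertices within $0.4\,\delta^n$ of the origin. In a generic tiling, every finite set of edges therefore lies in a core of even level. Theorem 1 fixes its law and makes it independent of everything outside the block. This proves the first two claims of Theorem 2.

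In particular, local probabilities in the infinite tiling equal those on a finite block with one admissible exit vertex removed. They are finite determinants [2].

## V. Dimer correlations

We now prove Theorem 3. All implied constants are absolute.

### A. Most pairs are uncorrelated

Let $j$ be the largest integer with $2\delta^{2j}\le r/1000$. Call a vertex $x$ *exposed* if none of its ancestors $\pi^{2i}(x)$, $0\le i<j$, is an 8-vertex.

Any other vertex lies in a core of even level whose block has diameter below $6.4\,\delta^{2j-2}<1.1\,\delta^{2j}$. By Theorem 1, a pair in $\mathcal P$ has $C=0$ unless all four of its endpoints are exposed.

Let $M_0$ be the matrix (2) with its last entry replaced by zero, which discards the 8-vertices among the children. The exposed descendants of a vertex of $\mathcal T_{-2j}$ are counted by a column sum of $(M_0M)^j$, where

$$M_0M=\begin{pmatrix}13&10&16&24\\12&9&12&16\\0&2&5&8\\1&3&9&16\end{pmatrix}.$$

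Its characteristic polynomial is $\lambda(\lambda-1)(\lambda^2-42\lambda+329)$, with largest root $21+4\sqrt7$.

By Eq. (3), the vertices in the disc have $O(1)$ ancestors in $\mathcal T_{-2j}$. The disc therefore contains $O\big((21+4\sqrt7)^j\big)=O(r^{2-\eta/2})$ exposed vertices. Squaring proves (a). Since $|C|\le1$, it also proves the upper bound in (b).

### B. A lower bound on the mean

Choose the even $n$ with $10\,\delta^n\le r<10\,\delta^{n+2}$, so that $n\ge6$. Every point of the plane is within distance 1 of a vertex of $\mathcal T_{-n-2}$, and every such vertex becomes an 8-vertex of $\mathcal T_{-n}$. The disc therefore contains a core $B=B_n$ together with all edges meeting it.

Put the origin at its centre, and take its type to be $\mathcal U$. Let $R=\delta^{n-1}$. By Eq. (4), the exit vertex $a$ of $B$ has $|a|>R$.

For $s,s'\in(R/4,3R/4)$, let $I_s$ and $J_{s'}$ be the indicators of $\operatorname{Re}a>s$ and $\operatorname{Re}a<-s'$. These events are disjoint. Each has probability at least $1/8$, by rotation invariance and $\cos(\pi/8)>3/4$. Hence

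$$\operatorname{Cov}(I_s,J_{s'})\le-\tfrac1{64}.$$

Counting the charge of $B\cap\{\operatorname{Re}x>s\}$ expresses $I_s$ as a constant plus a signed sum of $n(e)$. The sum runs over edges inside $B$ that cross the line $\operatorname{Re}x=s$. The same holds for $J_{s'}$ with the line $\operatorname{Re}x=-s'$.

Each edge is crossed for a range of $s$ of length at most 1. Edges crossing the two lines are at least $R/2-1>r/1000$ apart. Integrating over $s$ and $s'$ gives

$$\sum_{\mathcal P}|C(e,e')|\ge \frac{R^2}{256}.$$

This completes the proof of (b).

### C. Correlations along mirror lines

For (c) we replace the vertical lines by mirror lines, on which Lemma 4 removes most of the terms. We keep the same core $B$.

1. **The mirror rays.** Under inflation, a long rhombus diagonal becomes three diagonals: long, short, long. The two intermediate vertices are type-4 children of its endpoints. A short diagonal becomes a long one.

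   The eight rays from the centre at odd multiples of $\pi/8$ therefore consist of rhombus diagonals out to radius $2\cos(\pi/8)\,\delta^n$. This is beyond every edge meeting $B$. Within that radius no edge crosses a ray, and all vertices on the rays have charge $\mathcal U$.

2. **A sum rule.** Let $W$ be the wedge $|\arg x|<\pi/8$. Say that a dimer *lies in* $W$ if its $\mathcal V$-endpoint does. Let $I$ indicate that the exit dimer of $B$ lies in $W$, and let $X_u$ indicate that the dimer at $u$ does.

   Count the dimers that meet $B$ and lie in $W$, once by their $\mathcal V$-endpoints and once by their $\mathcal U$-endpoints. This gives
$$I=\text{const}+\sum_{u\in B\cap\partial W}X_u . \tag{8}$$
   Define $J$ and $Y_{u'}$ in the same way for the opposite wedge. By rotation invariance, $\operatorname{Cov}(I,J)=-1/64$.

   Let $B^-=B_{n-2}$ be the concentric core. Its block lies in $B$, so Theorem 1 makes $X_u$ independent of $J$ for $u\in B^-$. Thus
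$$\sum_{u\notin B^-}\ \sum_{u'}\operatorname{Cov}(X_u,Y_{u'})=-\tfrac1{64}. \tag{9}$$
   Every term has $|u-u'|\ge|u|>1.1\,\delta^{n-3}$. The edges involved are more than $\delta^{n-3}>r/1000$ apart, so they form pairs in $\mathcal P$.

3. **Which vertices contribute.** Rotate a ray to the angle $\pi/8$. Its vertices are integer combinations of the diagonals $\ell=\zeta_0+\zeta_1$ and $\ell'=\zeta_2-\zeta_3$, and $\varepsilon$ changes sign on adding either one. Since $\delta\ell=2\ell+\ell'$ and $\delta\ell'=\ell$, we have $\varepsilon(\delta x)=\varepsilon(x)$ on this line.

   For a vertex $u$ on the ray, let $u_k=\pi^k(u)$. By step 1, $u_i-\delta u_{i+1}$ is $0$ if $u_i$ is old and $\pm\ell$ if it is new. Hence
$$\varepsilon(u-\delta^ku_k)=(-1)^{N_k},$$
   where $N_k$ is the number of new vertices among $u_0,\dots,u_{k-1}$.

   If $u_k$ is old and $k\ge1$, its descendants form a block $A_{k-1}$ centred at $\delta^ku_k$. For $k\le n-5$, this block has diameter below $2.62\,\delta^{n-5}<|u-u'|$. By Lemma 4, $u$ can contribute to Eq. (9) only if
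$$\tau_k:=N_k+\tfrac12k(k+1)\equiv0\pmod 2\quad\text{whenever }u_k\text{ is old and }k\le n-5. \tag{10}$$
   The same condition applies to $u'$.

4. **Counting them.** Modulo 2, $\tau_{k+1}-\tau_k$ equals $k+1$ if $u_k$ is old, and $k$ if $u_k$ is new. Condition (10) leaves three states: (old, $\tau=0$), (new, $\tau=0$) and (new, $\tau=1$).

   Every parent has one old child. On the line, an old parent has at most two new children and a new parent at most one. The weighted transitions from level $k$ (rows) to level $k+1$ (columns) are therefore
$$T_{\rm even}=\begin{pmatrix}0&0&1\\2&1&0\\0&0&1\end{pmatrix},\qquad T_{\rm odd}=\begin{pmatrix}1&1&0\\0&0&1\\2&1&0\end{pmatrix},$$
   according to the parity of $k$. The product $T_{\rm even}T_{\rm odd}$ has characteristic polynomial $\lambda(\lambda^2-4\lambda+1)$, with largest root $2+\sqrt3$.

   There are $O(1)$ choices of $u_{n-5}$. Each ray thus has $O\big((2+\sqrt3)^{n/2}\big)$ contributing vertices.

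Equation (9) is now a sum of $O\big((2+\sqrt3)^n\big)=O(r^\kappa)$ correlations of pairs in $\mathcal P$, with total $-1/64$. One of them has magnitude at least $c_1r^{-\kappa}$. ∎

## VI. Height fluctuations

Orient all edges from $\mathcal U$ to $\mathcal V$. Join points $P$ and $Q$, interior to tiles, by a curve that avoids the vertices. Let $\gamma(e)$ be its signed number of crossings with $e$. Up to a constant, the height difference is

$$h=\sum_e\gamma(e)\,n(e).$$

Let $\mathcal T$ be generic, and fix $P$. Consider a large good level $n$ with $4\delta^n<|Q|$. Denote its block, core and ring by $A$, $B$ and $H$, and let $B^-=B_{n-2}$ be the concentric core. We show that this level contributes a fixed amount of variance.

1. Let $G$ be the graph of edges inside $A$ that do not meet $B^-$. Let $\theta$ be the polar angle about the centre, in units of full turns, and let $\Delta\theta(e)$ be its increment along $e$.

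   By Eq. (4), each cycle of $G$ winds equally about $P$ and the centre, and not at all about $Q$. With a suitable sign convention, $\gamma-\Delta\theta$ is therefore the gradient of a function on $G$.

   The sum of a gradient over the dimers in $G$ depends only on which vertices they cover. They cover all of $A\setminus B^-$ except two vertices, fixed by the exit dimers of $B^-$ and $A$. Hence
$$h=h_{\rm in}+\Theta_1+\Theta_2+h_{\rm out}.$$
   Here $h_{\rm in}$ depends only on the dimers meeting $B^-$, and $h_{\rm out}$ only on $\mathcal F_A$. The term $\Theta_1$ is the sum of $\Delta\theta$ over the dimers of $G$ inside $B$, and $\Theta_2$ is the sum over the other dimers of $G$.

2. Let $a$ and $b$ be the exit vertices of $B$ and $A$. By Theorem 1 at level $n-2$, $\mathbb E[h_{\rm in}\mid\mathcal F_B]$ is constant. By symmetry, $\mathbb E[\Theta_1\mid\mathcal F_B]$ is a rotation-invariant function of $a$.

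   The dimers in $\Theta_2$ are determined by $\mathcal F_B$, and they cover exactly $(H\cup\{a\})\setminus\{b\}$. Hence
$$\Theta_2\equiv\text{const}\pm\big(\theta(b)-\theta(a)\big)\pmod 1 .$$

3. Condition on $\mathcal F_A$ and on the rotation orbit of $a$. By Theorem 1 at level $n$, $a$ is uniform on its orbit. So $\mathbb E[h\mid\mathcal F_B]$ is uniform, modulo 1, on eight equally spaced values.

   Such a variable has variance at least that of the uniform law on $\{0,\frac18,\dots,\frac78\}$. Therefore
$$\mathbb E\Big[\big(\mathbb E[h\mid\mathcal F_B]-\mathbb E[h\mid\mathcal F_A]\big)^2\Big]\ge\frac{21}{256}. \tag{11}$$

4. Keep every second good level. By Eq. (4), each retained block lies in the next retained core. The differences in Eq. (11) are then orthogonal martingale increments, so their variances add. By genericity, their number is at least a positive multiple of $\ln|Q|$ for large $|Q|$.

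This proves the variance bound in Theorem 2. ∎

## VII. Conclusions

Dimers on a generic AB tiling have a single equilibrium state, with no tilt parameter, and every local observable has a finite range of dependence. The state is nonetheless rough and critical. Its long-distance correlations are carried by a sparse set of edges, and some of them decay more slowly than $r^{-3/2}$. This establishes the criticality suggested by Refs. [5,7,8], and shows that it differs from that of periodic bipartite lattices.

The exponents $\kappa$ and $\eta$ are bounds, and we do not expect them to be sharp. In particular, $\eta$ counts only correlations that vanish identically. We have not proved a decaying upper bound valid for every pair of edges, nor convergence to the fixed point of Ref. [7].

The lower bound of Sec. V B uses only tightness and the eightfold symmetry of the exit vertex. It may therefore be useful for interacting and quantum dimers, where determinants are unavailable.

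## Appendix: A tiling with more than one Gibbs measure

1. **The tiling.** Let $\ell=\zeta_0+\zeta_1$ and $t=-\ell/(1+\delta)$. Let $\mathcal R$ be the rhombus with acute corners $t$ and $t+\ell$. Since $\delta t+\ell=-t$, the patch $\sigma\mathcal R$ contains $-\mathcal R$.

   The origin is interior to $\mathcal R$, so the patches $\sigma^{2k}\mathcal R$ increase to an AB tiling $\mathcal T$, with $\mathcal T_{-n}=(-1)^n\mathcal T$. This tiling is symmetric about the axis $\mathbb R\ell$, which consists of rhombus diagonals. We call the two sides of the axis *above* and *below*.

2. **Tight sets along the axis.** The point $t_n=(-1)^nt$ is a type-4 vertex of $\mathcal T_{-n}$. Its children on the axis are $t_{n-1}$ and $\delta t_n$, which are the acute corners of $(-1)^{n-1}\mathcal R$.

   By step 1 of Sec. V C, every axis vertex of $\mathcal T$ therefore lies in exactly one of the disjoint sets
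$$S_0=\{t_0\},\qquad S_n=\pi^{-(n-1)}(\delta t_n)\quad(n\ge1).$$
   By Lemma 2 these sets are tight, with the charge of the axis vertices.

3. **A conserved quantity.** By charge counting, a finite rearrangement of dimers makes no net change in the number of axis vertices matched above. Equation (8) holds for each $S_n$, with $W$ the upper half-plane. So if all the $S_n$ have their exit dimers above, this remains true after any finite rearrangement.

4. **A matching with all exits above.** Start on $\mathcal T_{-N}$ with one dimer at $t_N$, lying above. Lift it repeatedly as in Sec. III B. At level $k$, orient the chain through $t_k$ so that $t_k$ follows its upper chain neighbour. Then $t_k$ is matched above.

   No square crosses the axis, so a lifted dimer stays on its own side. Hence $S_0,\dots,S_N$ all exit above. As $N\to\infty$ the unmatched vertices recede to infinity. A subsequence converges to a perfect matching in which every $S_n$ exits above.

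Use this matching as the boundary condition in Sec. III B. By step 3, the resulting Gibbs measure matches $t_0$ above with probability one. Its mirror image is a Gibbs measure that matches $t_0$ below. This completes the proof of Theorem 2. ∎
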